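\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def \Remarks {\medskip \noindent {\bf Remarks.}\ \ }
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \e {\varepsilon}
\def \d {\delta}
\def \z {\zeta}
\def \dist {{\rm dist}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[]{Resonant vectors and invertibility of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rudelson and Vershynin that the
smallest singular value of an $n \times n$ matrix with independent
subgaussian entries falls below $\e n^{-1/2}$ with probability at most
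$C\e + c^n$, and of the stronger fourth moment statement from which they
derive it. The entries need not be identically distributed. The proof does
not split the sphere into compressible and incompressible vectors, and it
uses no Diophantine approximation. It rests on the observation that, within
a small cube, all points where the characteristic function of a row is
large lie close together. Picking one such point in each cube produces the
only net that is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invertibility of random matrices}

The purpose of this paper is to give a short and self-contained proof of
the Rudelson--Vershynin bound on the smallest singular value.

For a real $n \times n$ matrix $A$, the {\em smallest singular value} and
the operator norm are
$$
s_n(A) = \min_{\|x\|_2 = 1} \|Ax\|_2, \qquad
\|A\| = \max_{\|x\|_2 = 1} \|Ax\|_2 .
$$
When the entries are independent standard normal variables,
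Edelman \cite{E} showed that $\P(s_n(A) \le \e n^{-1/2}) \le \e$. A matrix
of independent random signs cannot satisfy this bound, because it can be
singular. By a theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, that
happens with exponentially small probability, and Spielman and
Teng \cite{ST} conjectured that an exponentially small term is the only
correction required. After polynomial lower bounds on $s_n(A)$ had been
found in \cite{R08, TV09}, Rudelson and Vershynin \cite{RV08} proved the
conjecture up to a constant factor. We prove their main result in the
following form.

\begin{theorem}[Strong invertibility]  \label{t: strong}
  Suppose the entries of an $n \times n$ matrix $A$ are independent, and
  each has variance at least $1$ and fourth moment at most $B$. For all
  $K \ge 1$ and $\e \ge 0$,
  \begin{equation}  \label{eq: strong}
    \P \big( s_n(A) \le \e n^{-1/2} \big)
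    \le C\e + c^n + \P \big( \|A\| > K n^{1/2} \big),
  \end{equation}
  with $C > 0$ and $c \in (0,1)$ depending only on $B$ and $K$.
  The dependence is polynomial, in the sense that \eqref{eq: strong} holds
  for all $n \ge n_0$ with $C$, $(1-c)^{-1}$ and $n_0$ bounded by a fixed
  polynomial in $B$ and $K$.
\end{theorem}

Classical bounds on $\|A\|$ then give two corollaries. The {\em subgaussian
moment} of a random variable $\xi$ is the least $B$ such that
$\P(|\xi| > t) \le 2 e^{-t^2/B^2}$ for all $t > 0$.

\begin{corollary}[Subgaussian entries]  \label{c: subgaussian}
  Suppose the entries of $A$ are independent and centered, and each has
  variance at least $1$ and subgaussian moment at most $B$. For all
  $\e \ge 0$,
  $$
  \P \big( s_n(A) \le \e n^{-1/2} \big) \le C\e + c^n,
  $$
  with $C > 0$ and $c \in (0,1)$ depending only on $B$, polynomially in the
  same sense.
\end{corollary}

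\begin{corollary}[Bounded fourth moments]  \label{c: fourth}
  Suppose that $A$ is as in Theorem~\ref{t: strong} and has centered
  entries. Given $\eta \in (0,1)$, there are $\e > 0$ and $n_0$, with
  $1/\e$ and $n_0$ polynomial in $B$ and $1/\eta$, such that
  $\P(s_n(A) \le \e n^{-1/2}) \le \eta$ whenever $n \ge n_0$.
\end{corollary}

\Remarks
1. These three statements are Theorems 5.1, 1.2 and 1.1 of \cite{RV08}.
The first two are stated there for centered matrices with identically
distributed rows. In the third, centering is implicit; compare \cite{R13}.

2. Theorem~\ref{t: explicit} below has explicit polynomial constants in
every dimension, with a factor in front of the exponential term. Without
such a factor, polynomial dependence does require a threshold $n_0$.
Indeed, let $n \ge 2$, and let each entry equal $\pm\sqrt{n}$ with
probability $1/(2n)$ each and vanish otherwise. One can take $B = K = n$,
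and $A$ has a zero row with probability at least $1 - (3/4)^n$.

3. Our contribution is the proof; stronger statements are known. The moment
assumptions were relaxed, and identical distribution was removed, in
\cite{RT, Liv, LTV}. For i.i.d.\ subgaussian entries of variance one, Sah,
Sahasrabudhe and Sawhney \cite{SSS} obtained $C = 1 + o(1)$. For random
signs, the recent preprints of He and Cheng \cite{HC} and Gong \cite{G}
reach $C = 1$. The original structure theory remains in use in this line of
work; see for example \cite[Section 2.3]{HC}.

\subsection{The Littlewood--Offord problem}

Let $X = (\xi_1,\ldots,\xi_n)$ be a random vector with independent
coordinates, such as a row of $A$. To prove Theorem~\ref{t: strong} one has
to know for which $v \in \R^n$ the sum $\ip{X}{v}$ is unlikely to be small.
We work with the smoothed small ball probability
$$
q_\e(X,v) := \E \exp \Big( -\frac{\ip{X}{v}^2}{2\e^2} \Big), \qquad \e > 0.
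$$
By Markov's inequality,
\begin{equation}  \label{eq: Markov}
  \P \big( |\ip{X}{v}| \le \e \big) \le \sqrt{e} \; q_\e(X,v).
\end{equation}

In \cite{RV08} the small ball probability is controlled by the essential
least common denominator (LCD) of $v$, which is roughly the first time at
which the ray $tv$ comes near a nonzero integer point. We replace the
distance to the integer lattice by a function read directly from the
characteristic function of $X$. Let $\xi_j'$ be an independent copy of
$\xi_j$, let $\z_j := (\xi_j - \xi_j')/2$, and define
\begin{equation}  \label{eq: N}
  N_X(x) := \Big( \sum_{j=1}^n \E \sin^2 (\z_j x_j) \Big)^{1/2},
  \qquad x \in \R^n.
\end{equation}
The following estimate, whose proof takes a few lines, is all that we need
from Littlewood--Offord theory.

\begin{theorem}[Small ball probability]  \label{t: small ball}
  Let $X$ have independent coordinates, let $v \in \R^n$, and let
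  $L, r, \e > 0$. If $N_X(tv) > r$ whenever $Lr \le t < r/\e$, then
  $$
  q_\e(X,v) \le 2L\e + 2e^{-r^2/2}.
  $$
\end{theorem}

Nothing is assumed here about the sizes of the coordinates of $v$, or about
$N_X(tv)$ for $t < Lr$. This is why we shall not have to prove beforehand
that $v$ is incompressible.

\subsection{Outline of the argument}

The shortest earlier proof that we know is for i.i.d.\ entries. It is the
version of \cite{RV08} streamlined in \cite{FS, RV09} and presented in
\cite{R13}. One first treats compressible vectors, using the Paley--Zygmund
inequality, tensorization, a net for tall matrices and a union bound over
supports. One then shows that the remaining vectors are spread, and deduces
a lower bound on their LCD. Ess\'een's inequality and a truncation give a
small ball estimate in terms of the LCD. A second family of nets, one for
each level set of the LCD, shows that the normal to $n-1$ rows has
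exponentially large LCD. Finally, $s_n(A)$ is compared with the distances
from each row to the span of the others. For entries with different
distributions, the proof in \cite{LTV} also uses random rounding and double
counting.

We keep the final step, and replace the rest by
Theorem~\ref{t: small ball} and one union bound. Let $r$ be a small
multiple of $\sqrt{n}$, and let $L$ be a large constant. Call $x$
{\em resonant} if $N_X(x) \le r$ for some row $X$, and $\|x\|_2$ lies
between $Lr$ and an exponentially large bound. Let $M$ be $A$ with one row
deleted. The task is to keep resonant vectors away from the kernel of $M$.

The function $N_X$ satisfies the triangle inequality, and
$N_X(x) \ge \frac12 \|x\|_2$ on a cube of constant side around the origin.
Tile $\R^n$ by small cubes of constant side. If $x$ and $y$ lie in the same
cube and $N_X(x), N_X(y) \le r$, then
$$
\|x-y\|_2 \le 2 N_X(x-y) \le 4r.
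$$
So one point per cube, for each row, gives a $4r$-net. The cubes do not
depend on $r$. Hence {\em decreasing $r$ makes the net finer without adding
points to any cube}.

It suffices to cover the first resonant vector $y$ on each ray. For such
$y$, Theorem~\ref{t: small ball} shows that $\|My\|_2 \lesssim r\sqrt{n}$
has probability at most $(Cr/\|y\|_2)^{n-1}$. Once $r/\sqrt{n}$ is small,
this outweighs the number of cubes, except close to the origin. There the
cubes are so few that a crude bound, valid for every vector, is enough.
This last range of the sum is all that remains of the compressible case.

Several ingredients are borrowed. The reduction to distances, and the idea
of working at the first scale where a direction shows structure, come from
\cite{RV08}; the length of our first resonant vector plays the role of the
LCD. The function $N_X$ is a variant of the norm that Tao and Vu
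\cite{TV08} attach to a random variable, for which they noted the triangle
inequality and a lower bound near zero. It is also comparable, after
scaling, to the quantity defining the randomized LCD of \cite{LTV}. The use
of subadditivity in this subject goes back to Hal\'asz \cite{H}. Gaussian
smoothing appears in \cite{TV08, GT}, and the passage from small $t$ to an
integer multiple of $t$ appears in \cite{EGZ}. What seems to be new is the
net with one point per cube, and its use for compressible and arithmetically
structured vectors at once.

Section~\ref{s: prelim} collects elementary facts,
Section~\ref{s: small ball} proves the small ball estimates, and
Section~\ref{s: invertibility} proves the invertibility results.

\section{Preliminaries}  \label{s: prelim}

We write $\|x\|_p$ for the $\ell_p$ norm on $\R^n$. The letter $g$ denotes
a standard normal variable, independent of everything else. We count cubes
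with the following standard bound.

\begin{lemma}[Integer points]  \label{l: count}
  For $m, u > 0$, at most $e^{m/u}(1+2u)^n$ points $z \in \Z^n$ satisfy
  $\|z\|_1 \le m$.
\end{lemma}

\begin{proof}
Their number is at most
$\sum_{z \in \Z^n} e^{(m - \|z\|_1)/u}
 = e^{m/u} \big( \sum_{l \in \Z} e^{-|l|/u} \big)^n$,
and the last sum is at most $1 + 2\int_0^\infty e^{-t/u}\,dt = 1+2u$.
\end{proof}

\subsection{The function $N_X$}

\begin{lemma}[Properties of $N_X$]  \label{l: N}
  Let $X$ have independent coordinates. The function $N = N_X$ is
  continuous and even, and for all $x, y \in \R^n$:
  \begin{enumerate}
    \item $|\E e^{i\ip{X}{x}}| \le e^{-N(x)^2}$;
    \item $N(x+y) \le N(x) + N(y)$.
  \end{enumerate}
  If the coordinates have variances at least $1$ and fourth moments at most
  $K$, where $K \ge 2$, then also:
  \begin{enumerate}
    \setcounter{enumi}{2}
    \item $N(x) \ge \frac12 \|x\|_2$ whenever $\|x\|_\infty \le 1/K$;
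    \item $N(x)^2 \le \sum_{j=1}^n \min(1, K x_j^2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Evenness is clear, and continuity follows by dominated convergence.
Part (1) follows from independence and
$$
|\E e^{i\xi_j t}|^2 = \E \cos(2\z_j t) = 1 - 2\,\E \sin^2(\z_j t)
\le \exp \big( -2\,\E \sin^2(\z_j t) \big).
$$
Part (2) follows from $|\sin(a+b)| \le |\sin a| + |\sin b|$ and Minkowski's
inequality. Under the moment assumptions, $\E \z_j^2 \ge 1/2$ and
$\E \z_j^4 \le K$. Since $\sin^2 a \ge a^2 - a^4/3$ for all real $a$,
$$
\E \sin^2(\z_j t) \ge t^2/2 - Kt^4/3 \ge t^2/4
\qquad \text{for } |t| \le 1/K,
$$
which gives (3). Part (4) holds because $\sin^2 a \le \min(1,a^2)$ and
$\E \z_j^2 \le \sqrt{K} \le K$.
\end{proof}

\subsection{The operator norm}

The proof of Theorem~\ref{t: strong} quotes no outside results. For the
corollaries we use two standard bounds; see \cite[Theorem 4.4.5]{V} for the
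first and \cite{Lat} for the second.

\begin{theorem}[Operator norm]  \label{t: norm}
  There is an absolute constant $C_0$ such that, for every $n \times n$
  matrix $A$ with independent centered entries:
  \begin{enumerate}
    \item if the subgaussian moments are at most $B$, then
      $\P(\|A\| > C_0 B n^{1/2}) \le 2e^{-n}$;
    \item if the fourth moments are at most $B$, then
      $\E\|A\| \le C_0 B^{1/4} n^{1/2}$.
  \end{enumerate}
\end{theorem}

\section{Small ball probability}  \label{s: small ball}

Throughout this section $N = N_X$. The identity $e^{-s^2/2} = \E e^{igs}$,
Fubini's theorem and Lemma~\ref{l: N}(1) give
\begin{equation}  \label{eq: Fourier}
  q_\e(X,v) = \E\, e^{i \ip{X}{gv/\e}} \le \E\, e^{-N(gv/\e)^2}.
\end{equation}
Both of our estimates come from this inequality.

\subsection{Small ball probability via the triangle inequality}

\begin{proof}[Proof of Theorem~\ref{t: small ball}]
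Since $q_\e \le 1$, we may assume that $2L\e < 1$. The hypothesis then
covers the interval $[Lr, 2Lr]$. Given $0 < t < Lr$, choose an integer $l$
with $Lr \le lt \le 2Lr$. By Lemma~\ref{l: N}(2),
$$
N(tv) \ge \frac{N(ltv)}{l} > \frac{r}{l} \ge \frac{t}{2L}.
$$
Together with the hypothesis, this gives $N(tv) \ge \min(|t|/(2L), r)$ for
all $|t| < r/\e$. Use this in \eqref{eq: Fourier} with $t = g/\e$:
$$
q_\e(X,v)
\le \E \exp \Big( -\frac{g^2}{4L^2\e^2} \Big) + e^{-r^2} + \P(|g| \ge r).
$$
The first term equals $(1 + 1/(2L^2\e^2))^{-1/2} \le 2L\e$. Each of the
other two is at most $e^{-r^2/2}$.
\end{proof}

\subsection{Small ball probability in an arbitrary direction}

\begin{lemma}[Crude bound]  \label{l: crude}
  Let $K \ge 2$, and let $X$ have independent coordinates with variances at
  least $1$ and fourth moments at most $K$. For every unit vector $v$,
  $$
  q_K(X,v) \le \exp \Big( -\frac{1}{128K^2} \Big).
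  $$
\end{lemma}

\begin{proof}
The event $1/2 \le |g| \le 1$ has probability greater than $1/4$. On this
event Lemma~\ref{l: N}(3) gives $N(gv/K) \ge 1/(4K)$, and so
$e^{-N(gv/K)^2} \le 1 - 1/(32K^2)$. By \eqref{eq: Fourier},
$q_K(X,v) \le 1 - 1/(128K^2)$.
\end{proof}

Bounds on $q_\e$ pass directly to matrices. If $M$ has independent rows
$X_k$, then Markov's inequality for $\exp(-\|Mv\|_2^2/(2\e^2))$ gives
\begin{equation}  \label{eq: product}
  \P \big( \|Mv\|_2 \le \tau \sqrt{n} \big)
  \le \exp \Big( \frac{\tau^2 n}{2\e^2} \Big) \prod_k q_\e(X_k,v),
  \qquad \tau, \e > 0.
\end{equation}

\section{Invertibility of random matrices via resonant vectors}
\label{s: invertibility}

We shall prove the following explicit form of Theorem~\ref{t: strong}. The
exponents have not been optimized.

\begin{theorem}[Explicit invertibility]  \label{t: explicit}
  Let $K \ge 10^5$. Suppose the entries of an $n \times n$ matrix $A$ are
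  independent, and each has variance at least $1$ and fourth moment at most
  $K$. For every $\e \ge \exp(-n/(2K^{22}))$,
  $$
  \P \big( s_n(A) \le \e n^{-1/2} \text{ and } \|A\| \le K\sqrt{n} \big)
  \le K^{28} \e.
  $$
\end{theorem}

Let $U$ be the event $\|A\| \le K\sqrt{n}$, and set
$$
r := K^{-11} \sqrt{n}, \qquad \d := e^{-r^2/2}.
$$
The theorem concerns $\e \ge \d$, and it is trivial for $\e > K^{-2}$. So
until the end of Section~\ref{s: distance} we assume that
$\d \le K^{-2}$. In particular $r \ge 1$, that is, $n \ge K^{22}$.

\subsection{Resonant vectors}

Let $X_1,\ldots,X_n$ be the rows of $A$, and write $N_k := N_{X_k}$. These
functions depend only on the distribution of $A$, so the sets defined next
are not random.

\begin{definition}[Resonant and primitive vectors]
  A vector $x \in \R^n$ is {\em resonant} (for $A$) if
  $$
  K^2 r \le \|x\|_2 \le r/\d
  \quad \text{and} \quad N_k(x) \le r \text{ for some } k.
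  $$
  A resonant vector $x$ is {\em primitive} if no vector $tx$ with
  $0 < t < 1$ is resonant.
\end{definition}

The resonant vectors form a compact set that does not contain $0$. Hence
each resonant $x$ has a primitive multiple $tx$ with $0 < t \le 1$.

Let $v$ be a unit vector and let $\e \ge \d$. If $K^2 r \le t < r/\e$ and
$tv$ is not resonant, then $N_k(tv) > r$ for every $k$. Since
$2K^2\e + 2\d \le 3K^2\e$, Theorem~\ref{t: small ball} with $L = K^2$ gives
the implication
\begin{equation}  \label{eq: nonresonant}
  \begin{gathered}
    \text{if $tv$ is not resonant for any $0 < t < r/\e$,} \\
    \text{then } q_\e(X_k,v) \le 3K^2\e \text{ for all } k.
  \end{gathered}
\end{equation}

The main step of the proof is the following.

\begin{theorem}[No resonance near the kernel]  \label{t: kernel}
  Let $M$ be obtained from $A$ by deleting one fixed row. Then
  $$
  \P \big( U \text{ holds and } \|Mx\|_2 \le r
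     \text{ for some resonant } x \big) \le \d.
  $$
\end{theorem}

\subsection{One point in each cube}

We need a probability bound for a fixed primitive vector, and a net of
primitive vectors.

\begin{lemma}[A fixed primitive vector]  \label{l: single}
  If $y$ is primitive, then
  $$
  \P \big( \|My\|_2 \le 5Kr\sqrt{n} \big)
  \le \min \Big\{ e^{-5n/K^3}, \
      \Big( \frac{41K^3 r}{\|y\|_2} \Big)^{n-1} \Big\}.
  $$
\end{lemma}

\begin{proof}
Put $v := y/\|y\|_2$ and $\tau := 5Kr/\|y\|_2$, so that the event in
question is $\|Mv\|_2 \le \tau\sqrt{n}$. As $y$ is resonant,
$\d \le \tau \le 5/K$.

By \eqref{eq: product} with $\e = K$ and Lemma~\ref{l: crude}, the
probability is at most
$$
\exp \Big( \frac{25n}{2K^4} - \frac{n-1}{128K^2} \Big) \le e^{-5n/K^3}.
$$
Since $y$ is primitive and $r/\tau < \|y\|_2$, we may also apply
\eqref{eq: nonresonant} with $\e = \tau$. Then \eqref{eq: product} with
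$\e = \tau$ bounds the probability by
$e^{n/2} (3K^2\tau)^{n-1} \le (3eK^2\tau)^{n-1}$. As $15e < 41$, this is
the second bound.
\end{proof}

Cover $\R^n$ by the cubes
$$
Q_z := K^{-1} \big( z + [-\tfrac12, \tfrac12]^n \big), \qquad z \in \Z^n,
$$
and let $S_{z,k}$ be the set of primitive vectors $x \in Q_z$ with
$N_k(x) \le r$. Every primitive vector belongs to one of these sets.

\begin{lemma}[Clustering]  \label{l: cluster}
  If $x, y \in S_{z,k}$, then $\|x-y\|_2 \le 4r$.
\end{lemma}

\begin{proof}
We have $\|x-y\|_\infty \le 1/K$. By parts (3) and (2) of Lemma~\ref{l: N},
$\|x-y\|_2 \le 2N_k(x-y) \le 2N_k(x) + 2N_k(y) \le 4r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t: kernel}}

Fix a point $y_{z,k}$ in each nonempty set $S_{z,k}$. Suppose that $U$
holds and $\|Mx\|_2 \le r$ for a resonant $x$. Shrinking $x$, we may assume
that it is primitive, and so lies in some $S_{z,k}$. By
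Lemma~\ref{l: cluster},
$$
\|My_{z,k}\|_2 \le \|Mx\|_2 + 4r\|A\| \le 5Kr\sqrt{n}.
$$
It therefore suffices to show that $\sum_{z,k} p_{z,k} \le \d$, where
$$
p_{z,k} := \P \big( \|My_{z,k}\|_2 \le 5Kr\sqrt{n} \big),
$$
and $p_{z,k} := 0$ if $S_{z,k}$ is empty. We fix $k$ and sum over $z$.

\smallskip
{\em Cubes with $\|z\|_1 \le K^{-6} n$.} By Lemma~\ref{l: count} with
$u = K^{-3}$, there are at most $e^{3n/K^3}$ of them. By the first bound in
Lemma~\ref{l: single}, they contribute at most $e^{-2n/K^3}$.

\smallskip
{\em Cubes with $\|z\|_1 = m$, for an integer $m > K^{-6} n$.} By
Lemma~\ref{l: count} with $u = m/n$, their number is at most
$$
e^n (1 + 2m/n)^n \le (9K^6 m/n)^n.
$$
Every $y \in Q_z$ satisfies $|z_j| \le 2K|y_j|$ for all $j$, because $z_j$
is an integer within $1/2$ of $Ky_j$. Hence $m \le 2K\sqrt{n}\,\|y\|_2$.
For the resonant vector $y = y_{z,k}$ this gives
\begin{equation}  \label{eq: m}
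  \d \le \frac{r}{\|y\|_2} \le \frac{2n}{K^{10} m}.
\end{equation}
So only values $m \le 2K^{-10} n/\d$ occur. By \eqref{eq: m} and the second
bound in Lemma~\ref{l: single}, each such value contributes at most
$$
\Big( \frac{9K^6 m}{n} \Big)^n \Big( \frac{82\, n}{K^7 m} \Big)^{n-1}
= \frac{9K^6 m}{n} \Big( \frac{738}{K} \Big)^{n-1}
\le \frac{1}{\d}\, e^{-4(n-1)}.
$$
There are at most $n/\d$ values of $m$, and $\d^{-2} = e^{r^2} \le e^n$.
Together they contribute at most $n e^n e^{-4(n-1)} \le e^{-n}$.

\smallskip
Summing over $k$ and recalling that $n \ge K^{22}$, we obtain
$$
\sum_{z,k} p_{z,k} \le n \big( e^{-2n/K^3} + e^{-n} \big)
\le e^{-n/K^3} \le \d.
$$
This proves Theorem~\ref{t: kernel}. \qed

\subsection{The distance bound and the proof of Theorem~\ref{t: explicit}}
\label{s: distance}

We now use the reduction to distances from \cite{RV08}. Let $H_k$ be the
span of the rows of $A$ other than $X_k$, and let $d_k := \dist(X_k,H_k)$.

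\begin{lemma}[Distance bound]  \label{l: distance}
  For every $k$ and every $\e \ge \d$,
  $$
  \P(d_k \le \e \text{ and } U) \le 6K^2\e.
  $$
\end{lemma}

\begin{proof}
Let $M$ be $A$ without its $k$-th row. Choose a unit vector $v \in \ker M$
as a measurable function of $M$. Then $d_k \ge |\ip{X_k}{v}|$, and $X_k$ is
independent of $M$. By Theorem~\ref{t: kernel}, the probability that $U$
holds and $\ker M$ contains a resonant vector is at most $\d \le \e$.
Condition on any $M$ whose kernel contains no resonant vector. By
\eqref{eq: Markov} and \eqref{eq: nonresonant}, the conditional probability
that $|\ip{X_k}{v}| \le \e$ is at most $3\sqrt{e}\,K^2\e \le 5K^2\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: explicit}]
Let $\d \le \e \le K^{-2}$. Suppose that $U$ holds and
$s_n(A) \le \e n^{-1/2}$. Since $s_n(A^T) = s_n(A)$, there is a vector $x$
with
$$
\|x\|_2 = K^2 r \le r/\d, \qquad
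\|A^T x\|_2 \le K^2 r \e n^{-1/2} \le r.
$$
The matrix $A^T$ satisfies the same assumptions as $A$ and has the same
norm. By Theorem~\ref{t: kernel} applied to $A^T$, outside an event of
probability at most $\d$ no such $x$ is resonant for $A^T$. In that case
$N_Y(x) > r$ for each column $Y$ of $A$, and Lemma~\ref{l: N}(4) gives
\begin{equation}  \label{eq: spread}
  \sum_{k=1}^n \min(1, K x_k^2) > r^2.
\end{equation}

On the other hand, $A^T x = \sum_k x_k X_k$, so for every $k$
$$
|x_k|\, d_k = \dist(A^T x, H_k) \le K^2 r \e n^{-1/2}.
$$
If $d_k > K^3\e$, it follows that $K x_k^2 \le r^2/(Kn)$. Such indices
contribute at most $r^2/2$ to the sum in \eqref{eq: spread}, and every
other index contributes at most $1$. Hence $d_k \le K^3\e$ for at least
$r^2/2$ indices $k$. By Markov's inequality and Lemma~\ref{l: distance},
\begin{align*}
\P \big( s_n(A) \le \e n^{-1/2} \text{ and } U \big)
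  &\le \d + \frac{2}{r^2} \sum_{k=1}^n \P(d_k \le K^3\e \text{ and } U) \\
  &\le \e + 2K^{22} \cdot 6K^5 \e \le K^{28}\e. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{t: strong} and its corollaries}

Only the form of the constants remains to be adjusted.

\begin{proof}[Proof of Theorem~\ref{t: strong}]
Replace $K$ by $\max(K,B,10^5)$; this can only decrease the last term of
\eqref{eq: strong}. Theorem~\ref{t: explicit}, applied with $\max(\e,\d)$,
shows that for all $n \ge 1$ and $\e \ge 0$,
\begin{equation}  \label{eq: all n}
  \P \big( s_n(A) \le \e n^{-1/2} \big)
  \le K^{28}\e + K^{28}\d + \P \big( \|A\| > K\sqrt{n} \big).
\end{equation}
For $n \ge n_0 := K^{23}$ we have $\d^{-1/2} \ge e^{K/4} \ge K^{28} + 2$,
and therefore
\begin{equation}  \label{eq: absorb}
  (K^{28} + 2)\,\d \le \d^{1/2} = c^n,
  \qquad \text{where } c := \exp \big( -1/(4K^{22}) \big).
\end{equation}
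This proves \eqref{eq: strong} for $n \ge n_0$, with polynomial constants.

Now let $n < n_0$. By Lemma~\ref{l: crude} and Markov's inequality, every
unit vector $v$ satisfies
$$
\P \big( |\ip{X_k}{v}| \le \tfrac{1}{10} \big)
\le \exp \Big( \frac{1}{200K^2} - \frac{1}{128K^2} \Big) =: 1 - p < 1.
$$
The number $|\det A|$ is the product of the distances from each row to the
span of the preceding rows. Revealing the rows in order, we see that
$|\det A| \ge 10^{-n}$ with probability at least $p^n$. Since
$\E\|A\|^2 \le Kn^2$, there is $R = R(n,K)$ with
$\P(\|A\| > R) \le p^n/2$. Thus $s_n(A) \ge 10^{-n} R^{1-n}$ with
probability at least $p^n/2$. So there are $\e_0, p_0 \in (0,1)$, depending
only on $K$, such that $\P(s_n(A) \le \e_0 n^{-1/2}) \le 1 - p_0$ for all
$n < n_0$. For these $n$ and all $\e \ge 0$ it follows that
\begin{equation}  \label{eq: small n}
  \P \big( s_n(A) \le \e n^{-1/2} \big) \le \e/\e_0 + (1-p_0)^{n/n_0}.
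\end{equation}
Enlarging $C$ and $c$ accordingly gives \eqref{eq: strong} in every
dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: subgaussian}]
Integrating the tail bound shows that the fourth moments are at most
$4B^4$. Take $K := \max(4B^4, C_0B, 10^5)$. By Theorem~\ref{t: norm}(1),
the last term of \eqref{eq: all n} is at most $2e^{-n} \le 2\d$. Now use
\eqref{eq: absorb} for $n \ge n_0$ and \eqref{eq: small n} for $n < n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: fourth}]
Take $K := \max(B, 3C_0B^{1/4}/\eta, 10^5)$ and $\e := \eta/(3K^{28})$.
For $n \ge 2K^{22}\log(1/\e)$ we have $\d \le \e$, so the first two terms
on the right of \eqref{eq: all n} are at most $\eta/3$ each. So is the
third, by Theorem~\ref{t: norm}(2) and Markov's inequality.
\end{proof}

\end{document}
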